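\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bl}{{\boldsymbol l}}
\newcommand{\co}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

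\title{The field of symmetric multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetric multiple zeta values span all multiple zeta values by a theorem of
Yasuda. Hara, Sakugawa and Tasaka found numerically that the analogue for
multiple Eisenstein series fails. For indices with all entries at least $2$, we
determine what takes its place in all weights and depths. The field generated
by the symmetric series is the fixed field of a Lie algebra of derivations built
from the motivic Galois group. It contains every single and double Eisenstein
series, of even or odd weight, but not $G_{2,2,3}$. Asymptotically, the symmetric
series account for exactly one half of the transcendence degree. The main tool is
an inverse spectral theorem for multiple $\wp$-functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

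\section{Introduction}

This paper determines which multiple Eisenstein series can be recovered from
their symmetric counterparts. An \emph{index} always means a tuple
$\bk=(k_1,\dots,k_d)$ of integers $k_j\ge2$. Its weight is
$\wt(\bk)=k_1+\dots+k_d$ and its depth is $d$.

\subsection{Main results}

For $\tau$ in the upper half-plane, order the points $m\tau+n$ of $\Z\tau+\Z$
lexicographically in $(m,n)$. The multiple Eisenstein series \cite{GKZ,BT} are
\[
G_{\bk}(\tau)=\sum_{0<\lambda_1<\dots<\lambda_d}
\frac1{\lambda_1^{k_1}\cdots\lambda_d^{k_d}},\qquad G_\varnothing=1,
\]
where we sum over the $n$'s before the $m$'s. Hara, Sakugawa and Tasaka
\cite{HST} introduced the \emph{symmetric multiple Eisenstein series}
\[
G^S_{\bk}=\sum_{j=0}^d(-1)^{k_{j+1}+\dots+k_d}\,
G_{k_1,\dots,k_j}\,G_{k_d,\dots,k_{j+1}} .
\]
These are sums over the whole punctured lattice in Kontsevich's order, and their
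constant terms are the symmetric multiple zeta values of Kaneko and Zagier.

Let $\E$ and $\E^S\subset\E$ be the $\Q$-spans of all $G_\bk$ and of all
$G_\bk^S$. Both are algebras, by the stuffle product. We write $\F$ and $\F^S$
for their fields of fractions. Thus an element of $\F^S$ is a quotient of two
linear combinations of symmetric series.

Yasuda \cite{Yasuda} proved that nothing is lost in passing from multiple zeta
values to symmetric ones (entries $1$ being allowed): both span the same space.
Other proofs were recently given by Kina \cite{Kina} and Seki \cite{Seki}. The
computations of \cite[Section 3.3]{HST} indicate that this is false for
Eisenstein series. A loss is already visible in depth one, where $G_k^S=0$ for odd
$k$. Our first result shows that in depths one and two the loss disappears once
division is allowed, and that in depth three it does not.

\begin{theorem}\label{thm:A}
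\begin{enumerate}[leftmargin=23pt,label={\rm(\roman*)}]
\item The series $G_k$ and $G_{k,l}$ belong to $\F^S$ for all $k,l\ge2$.
\item The series $G_{2,2,k}$, for odd $k\ge3$, are algebraically independent
over $\F^S$.
\end{enumerate}
\end{theorem}

The second result describes $\F^S$ completely. Write
$y_\bk=y_{k_1}\cdots y_{k_d}$ for the words of $\Q\langle y_2,y_3,\dots\rangle$,
and $\co{r}{w}$ for the coefficient of a word $w$ in $r$. Consider the rule
\begin{equation}\label{eq:Dr}
D_r\,G_{k_1,\dots,k_d}=\sum_{j=0}^{d}\co{r}{y_{k_{j+1}}\cdots y_{k_d}}\,
G_{k_1,\dots,k_j}.
\end{equation}
The motivic Lie algebra $\fg$ of mixed Tate motives over $\Z$ acts on
$\Q\langle y_2,y_3,\dots\rangle$ by derivations (Section~\ref{ssc:ihara}). Let $N$
be the $\fg$-module generated by $y_2$, and let $\fr^{\rm ev}$ be the span of the
Lie brackets of an even number of elements of $N$. We put
$\fs=\fr^{\rm ev}+\fc$, where $\fc$ consists of the translation-invariant
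elements in the image of $\fg$ (Definition~\ref{def:lie}).

\begin{theorem}\label{thm:B}
For every $r\in\fs$, the rule \eqref{eq:Dr} defines a derivation of $\E$, and
\[
\F^S=\{F\in\F\mid D_rF=0\ \text{ for all } r\in\fs\}.
\]
In particular, a multiple Eisenstein series is either a rational function of the
symmetric ones or transcendental over them.
\end{theorem}

The third result measures the loss. Let $t_n$ (resp.\ $t_n^S$) be the largest
number of algebraically independent series $G_\bk$ (resp.\ $G_\bk^S$) of weight at
most $n$.

\begin{theorem}\label{thm:C}
There is a real number $\kappa>1.36$ such that
\[
t_n\sim\frac{\kappa^{n+1}}{(\kappa-1)\,n}\quad(n\to\infty),
\qquad\text{and}\qquad \lim_{n\to\infty}\frac{t_n^S}{t_n}=\frac12 .
\]
\end{theorem}

We compare this with earlier work. The paper \cite{HST} determines the span of
the symmetric series in depth two and shows that cusp forms occur in depth three.
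For the ordinary series, Bachmann and Kanno \cite{BK} proved the weight grading
and the transcendence of $G_2$ over the absolutely convergent series, and Yu
\cite{Yu} characterized the modular combinations. These results are essential
inputs to Section~\ref{sec:sym}, where they are stated.

The new ingredient is Theorem~\ref{thm:rigid}. The symmetric series determine, up
to conjugation, the generating series of the multiple $\wp$-functions of Kanno and
Kina \cite{KK}. We show that the conjugating factor cannot depend on the elliptic
variable. The link between the two kinds of series is an elliptic relative of
Hirose's formula \cite{Hirose} connecting symmetric multiple zeta values with
multitangent functions. The recursion in our proof is modelled on Schur's
classical argument for commuting operators, as used for Lax equations.

The results have the following limits. We do not treat the regularized series of
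\cite{HST} whose indices contain a $1$. The proof does not produce explicit
rational expressions, and we do not compute $\kappa$.

\subsection{Organization of the article}

Section~\ref{sec:gen} introduces the generating series and the action of the
motivic Galois group on them. Section~\ref{sec:rigid} proves the inverse spectral
theorem, using only elliptic functions. Section~\ref{sec:sym} constructs a group
of symmetries of $\E$ and finds its invariants and its growth. The three theorems
are deduced in Section~\ref{sec:proof}.

\section{Generating series}\label{sec:gen}

We fix notation in Section~\ref{ssc:alg}, write the lattice sums as ordered
products in Section~\ref{ssc:mes}, and adapt the Ihara group law to our alphabet
in Section~\ref{ssc:ihara}.

\subsection{Algebraic setup}\label{ssc:alg}

Let $\T=\C\langle\!\langle y_2,y_3,\dots\rangle\!\rangle$, where $y_k$ has weight
$k$ and depth $1$, and put
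\[
L(z)=\sum_{k\ge2}y_kz^{-k}.
\]
Let $\Delta$ be the coproduct for which $1+L(z)$ is group-like. A series with
constant term $1$ is group-like exactly when its coefficients satisfy the stuffle
relation. The primitive elements of $\Q\langle y_2,y_3,\dots\rangle$ form a Lie
algebra $\fp$, freely generated by the coefficients of $\log(1+L(z))$.

Define an anti-automorphism $B\mapsto\overline B$ and a derivation $\partial$ of
$\T$, both $\C$-linear, by
\[
\overline{y_k}=(-1)^ky_k,\qquad \partial y_2=0,\qquad
\partial y_{k+1}=-k\,y_k\quad(k\ge2).
\]
Thus $\overline{L(z)}=L(-z)$ and $\partial L(z)=L'(z)$. The two maps anticommute
and are compatible with $\Delta$. For $B\in\T$ we set $B(z)=e^{z\partial}B$ and
$\overline B(z)=e^{z\partial}\overline B$. Explicitly,
\begin{equation}\label{eq:shift}
\co{B(z)}{y_\bk}=\sum_{l_1,\dots,l_d\ge0}(-z)^{l_1+\dots+l_d}
\prod_{j=1}^d\binom{k_j+l_j-1}{l_j}\co{B}{y_{\bk+\bl}}\ \in\C[[z]].
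\end{equation}
The map $B\mapsto B(z)$ is multiplicative and preserves group-like series. We
call $B$ \emph{translation-invariant} if $\partial B=0$, that is, if $B(z)=B$.
This property passes to the homogeneous components of $B$ for weight and for
depth. Finally, put
\[
P_B(z)=\overline B(z)\,\bigl(1+L(z)\bigr)\,B(z).
\]
The coefficient of each word in $P_B(z)$ is a Laurent series in $z$.

\begin{lemma}\label{lem:depth3}
If $u\in\T$ is translation-invariant, has constant term $1$ and satisfies
$u\overline u=1$, then $u$ has no terms of depth $1$ or $2$.
\end{lemma}

\begin{proof}
The depth-one part of $u$ is killed by $\partial$, so it is a multiple of $y_2$.
It vanishes because $u\overline u=1$. The depth-two part $u_2$ therefore satisfies
$\overline{u_2}=-u_2$. Write its component of weight $k$ as $\sum_a c_ay_ay_{k-a}$.
The equation $\partial u_2=0$ reads $ac_{a+1}+(k-1-a)c_a=0$ for $2\le a\le k-3$.
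Hence $c_a$ is proportional to $(-1)^a\binom{k-2}{a-1}$, which gives
$\overline{u_2}=u_2$. So $u_2=0$.
\end{proof}

\subsection{Multiple Eisenstein series and multiple $\wp$-functions}\label{ssc:mes}

In the products below, the running variable increases from left to right. Put
\[
Z=\prod_{n\ge1}\bigl(1+L(n)\bigr),\qquad
\Psi(z)=\prod_{n\in\Z}\bigl(1+L(z+n)\bigr).
\]
The coefficients of $\Psi$ are the multitangent functions \cite{Bouillot}. They
are $1$-periodic, and $\Psi(z)\to1$ exponentially fast, coefficient by
coefficient, as $\operatorname{Im}z\to\pm\infty$. By definition,
\[
G=G_\tau:=\sum_\bk G_\bk(\tau)\,y_\bk=Z\prod_{m\ge1}\Psi(m\tau),
\qquad G\overline G=\sum_\bk G^S_\bk(\tau)\,y_\bk .
\]
The series $G$ is group-like. Since $e^{z\partial}L(\lambda)$ is the Taylor
expansion of $L(z+\lambda)$, we have
\begin{equation}\label{eq:P}
P_G(z)=\prod_{m\in\Z}\Psi(z+m\tau)
\end{equation}
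as Laurent series at $z=0$. The right-hand side has periods $1$ and $\tau$, with
poles only at lattice points. So all its coefficients lie in $\C[\wp,\wp']$, where
$\wp$ is the Weierstrass function of $\Z\tau+\Z$.

We also need the series $G^\flat$ obtained by reversing the order within each row
$m\tau+\Z$:
\[
G^\flat_\tau=\prod_{n\ge1}\bigl(1+L(-n)\bigr)\cdot
\prod_{m\ge1}\ \prod_{n\in\Z}\bigl(1+L(m\tau-n)\bigr).
\]
Writing $*$ for complex conjugation, we have
\begin{equation}\label{eq:flat}
\co{G^\flat_\tau}{y_\bk}=(-1)^{\wt(\bk)}\,G_\bk(-\tau^*)^* .
\end{equation}

\subsection{The Ihara group law}\label{ssc:ihara}

Let $\Pi$ be the set of series in $\C\langle\!\langle X_0,X_1\rangle\!\rangle$ that
are group-like for the shuffle coproduct and have no linear terms. For $A\in\Pi$
let $j_A$ be the automorphism $X_0\mapsto A^{-1}X_0A$, $X_1\mapsto X_1$. The Ihara
law
\[
A\circ B=B(X_0,AX_1A^{-1})\,A=A\,j_A(B)
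\]
makes $\Pi$ a group. The same formula defines a linear action of $\Pi$ on all
series $B$, and $j_{A\circ A'}=j_Aj_{A'}$.

Identify $y_k$ with $X_1X_0^{k-1}$, including $y_1=X_1$. Let $\pi$ be the linear
projection onto $\T$ that kills the words beginning with $X_0$ and the words in
$y_1,y_2,\dots$ that contain $y_1$. Since $j_A$ preserves
$\C\langle\!\langle y_1,y_2,\dots\rangle\!\rangle$ and fixes $y_1$, it induces an
automorphism $a_A$ of $\T$. Moreover, $A\,j_A(X_0w)$ begins with $X_0$ for every
word $w$. It follows that
\[
\pi(A\circ B)=A\star\pi(B),\qquad\text{where}\quad A\star C:=\pi(A)\,a_A(C),
\]
and that $\star$ is an action of $\Pi$ on $\T$.

\begin{lemma}\label{lem:polar}
For $A\in\Pi$, the series $a_A(L(z))$ is the polar part of $P_{\pi(A)}(z)$ at
$z=0$. Consequently, $a_A$ commutes with $\partial$ and with $B\mapsto\overline B$.
\end{lemma}

\begin{proof}
Write $A=\sum_{n\ge0}X_0^nA_n$ with $A_n\in\C\langle\!\langle y_1,y_2,\dots
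\rangle\!\rangle$. The shuffle regularization formula for leading letters $X_0$
(see \cite[Section 2.1]{HST}), compared with \eqref{eq:shift}, says that
$\sum_nz^n\pi(A_n)=\pi(A)(z)$. The inverse $A^{-1}$ is obtained from $A$ by
reversing the words and changing the signs of $X_0$ and $X_1$. Hence
\[
j_A(y_k)=X_1A^{-1}X_0^{k-1}A
=\sum_{m,n\ge0}(-1)^m\,\overline{A_m}\,y_{k+m+n}\,A_n\qquad(k\ge1),
\]
where $\overline{y_1}=-y_1$. Under $\pi$, the right-hand side becomes the
coefficient of $z^{-k}$ in $P_{\pi(A)}(z)$. The left-hand side becomes $a_A(y_k)$
for $k\ge2$, and $0$ for $k=1$. The last assertion follows from
$\partial P_B(z)=\frac d{dz}P_B(z)$ and $\overline{P_B(z)}=P_B(-z)$.
\end{proof}

Let $\Phi\in\Pi$ be the generating series of the shuffle regularized multiple zeta
values, and let $\Phi^-=\Phi(-X_0,-X_1)$. We use the following facts from
\cite{DG,Brown,BrownSV}.
\begin{itemize}[leftmargin=23pt]
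\item The unipotent motivic Galois group of mixed Tate motives over $\Z$ is a
weight-graded closed subgroup $U$ of $(\Pi,\circ)$, defined over $\Q$.
\item Its graded Lie algebra $\fg$ is free on elements $\sigma_k$ of odd weight
$k\ge3$. The part of $\sigma_k$ of degree one in $X_1$ is $\ad(X_0)^{k-1}X_1$.
\item The element $s$ defined by $\Phi=s\circ\Phi^-$ lies in $U(\R)$. For odd
$k\ge3$, its coefficient of $y_k$ is $2\zeta(k)$.
\end{itemize}
For $\psi\in\fg$ we write $a_\psi$ for the induced derivation of $\T$, so that
$\psi\star B=\pi(\psi)B+a_\psi(B)$. From $a_\psi(y_2)=\pi(X_1[X_0,\psi])$ we get
\begin{equation}\label{eq:sigma}
a_{\sigma_k}(y_2)=\sum_{j=1}^{k-1}(-1)^{k-j}\binom kj\,y_{j+1}y_{k-j+1}
+(\text{terms of depth}\ge3).
\end{equation}

The next statement is a form of the Fourier expansion theorem of \cite{BT}. Its
expression through the Ihara law is attributed in \cite[Section 2.4]{HST} to
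Furusho and to Brown.

\begin{lemma}\label{lem:s}
We have $G_\tau=s\star G_\tau^\flat$.
\end{lemma}

\begin{proof}
We have $\pi(\Phi)=Z$ and $P_Z=\Psi$. By Lemma~\ref{lem:polar}, the series
$\Psi(z)$ and $a_\Phi\bigl(1+\sum_{n\in\Z}L(z+n)\bigr)$ have the same polar parts.
Both are $1$-periodic and tend to $1$ as $\operatorname{Im}z\to\pm\infty$, so they
are equal. Therefore $G=\Phi\star g$ with
$g=\prod_{m\ge1}\bigl(1+\sum_nL(m\tau+n)\bigr)$. The same argument with the rows
reversed gives $G^\flat=\Phi^-\star g$.
\end{proof}

\section{An inverse spectral theorem}\label{sec:rigid}

In this section $\tau$ is fixed. We put $P=P_G$ and $E_k=\co{P}{y_k}$, so that
\[
E_2=\wp+2G_2(\tau),\qquad E_k=\frac{(-1)^k}{(k-1)!}\,E_2^{(k-2)} .
\]

\subsection{Statement}

With $q=e^{2\pi i\tau}$, let
\[
\alpha_l=\sum_{n\ge1}\frac{n^lq^n}{(1-q^n)^2},\qquad
\beta_l=\sum_{n\ge1}\frac{n^lq^n(1+q^n)}{(1-q^n)^3}.
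\]
Call $\tau$ \emph{regular} if $E_2$ and $E_2'$ have no common zero and
$\alpha_3\beta_5\ne\alpha_5\beta_3$.

All but countably many $\tau$ are regular. Indeed, the first condition fails only
if $-2G_2(\tau)$ is a root of the Weierstrass cubic. This does not hold
identically, because $G_2,G_4,G_6$ are algebraically independent. For the second
condition, the expansions
\begin{align*}
\alpha_3&=q+10q^2+30q^3+\cdots,&\beta_5&=q+36q^2+252q^3+\cdots,\\
\alpha_5&=q+34q^2+246q^3+\cdots,&\beta_3&=q+12q^2+36q^3+\cdots
\end{align*}
give $\alpha_3\beta_5-\alpha_5\beta_3=-48q^4+O(q^5)$.

\begin{theorem}\label{thm:rigid}
Let $\tau$ be regular, and let $B\in\T$ be group-like. Suppose that
$B\overline B=G\overline G$ and that all coefficients of $P_B(z)$ lie in
$\C[\wp,\wp']$. Then $u=G^{-1}B$ is translation-invariant and satisfies
$u\overline u=1$.
\end{theorem}

The equality $u\overline u=1$ is immediate. It gives $\overline u(z)=u(z)^{-1}$,
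and hence
\begin{equation}\label{eq:lax}
P(z)\,u(z)=u(z)\,P_B(z).
\end{equation}
In depth one, this says that $\co{P_B}{y_k}=E_k$. We have to show that the formal
series $u(z)$ does not depend on $z$.

\subsection{A recursion}

A group-like solution of \eqref{eq:lax} is controlled by any one of its
coefficients of depth one.

\begin{lemma}\label{lem:rec}
Let $k\ge2$, and let $R\subset\C((z))$ be a subring containing $\C[\wp,\wp']$ and
$1/E_k$. Let $v$ be a group-like series with coefficients in $\C((z))$ such that
$Pv=vP_B$. If $\co{v}{y_k}\in R$, then all coefficients of $v$ lie in $R$.
\end{lemma}

\begin{proof}
We argue by induction on the depth $d\ge1$. Let $wy_l$ be a word of depth $d$.
Comparing the coefficients of $y_kwy_l$ in $Pv=vP_B$, we find
\[
E_k\co{v}{wy_l}-E_l\co{v}{y_kw}\in R,
\]
because the terms $\co{v}{y_kwy_l}$ cancel and all other terms involve
coefficients of $v$ of depth less than $d$. After $d$ such steps we obtain
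$\co{v}{wy_l}\in R+R\co{v}{y_k^d}$. For $d=1$ the hypothesis applies. For $d\ge2$,
the stuffle relation expresses $\co{v}{y_k^d}$ as a polynomial in
$\co{v}{y_k},\co{v}{y_{2k}},\dots,\co{v}{y_{dk}}$, by Newton's identities. These
lie in $R$ by the case $d=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

Let $\Omega$ be a convex open neighborhood of the closed parallelogram with
vertices $(\pm1\pm\tau)/2$ that contains no lattice point except $0$. Put
$f=\co{u(z)}{y_2}\in\C[[z]]$. Since $\frac d{dz}u(z)=\partial u(z)$, we have
\begin{equation}\label{eq:fl}
\co{u(z)}{y_l}=\frac{(-1)^l}{(l-1)!}\,f^{(l-2)}\qquad(l\ge2).
\end{equation}

\medskip\noindent\emph{Step 1: $u(z)$ is holomorphic on $\Omega$.}
The coefficients of $y_2y_3$ and $y_3y_4$ in \eqref{eq:lax} show that
\[
W_1:=E_2f'-E_2'f\qquad\text{and}\qquad W_2:=E_2'f''-E_2''f'
\]
lie in $\C[\wp,\wp']$. From $(f/E_2)'=W_1/E_2^2$ we see that $f$ converges near
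$0$. Regard the two formulas as linear differential equations for $f$. At each
point of $\Omega\setminus\{0\}$ at least one of them is nonsingular, because $E_2$
and $E_2'$ have no common zero. So $f$ continues along every ray from $0$ and
defines a holomorphic function on $\Omega$.

Now apply Lemma~\ref{lem:rec} for $k=2$ and for $k=3$, taking for $R$ the
meromorphic functions on $\Omega$ with poles only at $0$ and at the zeros of
$E_k$. The coefficients of $u(z)$ lie in both rings, so they can have a pole only
at $0$. They are power series there, so they are holomorphic on $\Omega$.

\medskip\noindent\emph{Step 2: the periods of $u(z)$.}
Put $\varphi=f/E_2$ and $v=P^{-\varphi}u(z)$, where $P^c$ means $\exp(c\log P)$.
Then $v$ is group-like, $Pv=vP_B$, and $\co{v}{y_2}=0$. Lemma~\ref{lem:rec} with
$R=\C(\wp,\wp')$ shows that the coefficients of $v$ are elliptic functions. The
derivative $\varphi'=W_1/E_2^2$ is elliptic too. So for $\omega\in\{1,\tau\}$, the
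difference $\varphi(z+\omega)-\varphi(z)$ is a constant $c_\omega$ on
$\Omega\cap(\Omega-\omega)$. On this set,
\begin{equation}\label{eq:period}
u(z+\omega)=P(z)^{c_\omega}u(z),\qquad\text{and in particular}\quad
f(z+\omega)=f(z)+c_\omega E_2(z).
\end{equation}

\medskip\noindent\emph{Step 3: $c_1=0$.}
Let $\gamma$ and $\gamma'$ be the segments from $-(1+\tau)/2$ to $(1-\tau)/2$ and to
$(\tau-1)/2$, respectively. Along $\gamma$, factor \eqref{eq:P} as $P=P_-P_+$,
where $P_-$ is the product over $m\le0$ and $P_+$ the product over $m\ge1$. Put
$x=e^{2\pi iz}$. The Fourier expansion of $P_--1$ contains only negative powers of
$x$, and that of $P_+-1$ only positive powers. For $E_2^\pm=\co{P_\pm}{y_2}$, the
Lipschitz formula gives
\begin{equation}\label{eq:fourier}
E_2^-=(2\pi i)^2\sum_{n\ge1}\frac{n\,x^{-n}}{1-q^n},\qquad
E_2^+=(2\pi i)^2\sum_{n\ge1}\frac{nq^nx^n}{1-q^n},\qquad E_2=E_2^-+E_2^+.
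\end{equation}
Hence $\int_\gamma E_2\,dz=0$. On the other hand $\int_{\gamma'}E_2\,dz\ne0$, since
otherwise a primitive of $E_2$ would be an elliptic function with a single simple
pole. Cauchy's theorem for $f$ on the parallelogram, together with
\eqref{eq:period}, gives
\[
c_1\int_{\gamma'}E_2\,dz=c_\tau\int_\gamma E_2\,dz .
\]
Therefore $c_1=0$. So $u(z)$ extends to a $1$-periodic function, holomorphic near
the strip $|\operatorname{Im}z|\le\frac12\operatorname{Im}\tau$.

\medskip\noindent\emph{Step 4: $c_\tau=0$.}
Write $c=c_\tau$. By \eqref{eq:period} and \eqref{eq:fourier}, the Fourier
expansion of $f$ is
\begin{equation}\label{eq:f}
f=f_0+c\,(2\pi i)^2\sum_{n\ge1}\frac{nq^n}{(1-q^n)^2}\,(x^{-n}-x^n)
\end{equation}
for some constant $f_0$. By Cauchy's theorem,
\[
0=\int_\gamma\bigl(u(z+\tau)-u(z)\bigr)dz=\int_\gamma(P^c-1)\,u(z)\,dz .
\]
We take the coefficient of $y_2y_l$ with $l\ge3$ odd:
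\[
\int_\gamma\Bigl(c\co{P}{y_2y_l}+\binom c2E_2E_l
+c\,E_2\co{u(z)}{y_l}\Bigr)dz=0 .
\]
The middle term integrates to zero, because $E_l$ is a multiple of a derivative of
$E_2$ of odd order. In the first term, only $\co{P_-}{y_2}\co{P_+}{y_l}$ can have
a nonzero mean. Using \eqref{eq:fl} and removing the common factor
$(-1)^l/(l-1)!$, we get
\[
c\int_\gamma E_2^-\,(E_2^+)^{(l-2)}\,dz+c\int_\gamma E_2\,f^{(l-2)}\,dz=0 .
\]
By \eqref{eq:fourier} and \eqref{eq:f}, the two integrals are
$(2\pi i)^{l+2}\alpha_l$ and $-c\,(2\pi i)^{l+2}\beta_l$. Thus
\[
c\,(\alpha_l-c\beta_l)=0\qquad(l=3,5).
\]
Since $\alpha_3\beta_5\ne\alpha_5\beta_3$, this forces $c=0$.

The coefficients of $u(z)$ are therefore elliptic functions without poles. They
are constant, which proves the theorem.\qed

\section{Symmetries of multiple Eisenstein series}\label{sec:sym}

It remains to decide which factors $u$ can occur in Theorem~\ref{thm:rigid} when
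$B$ satisfies all the relations among multiple Eisenstein series. We construct
symmetries of these relations in Sections~\ref{ssc:variety} and \ref{ssc:lie}, and
count them in Section~\ref{ssc:growth}.

\subsection{The variety of relations}\label{ssc:variety}

Let $\E^{\rm adm}\subset\E$ be spanned by $1$ and the $G_\bk$ whose last entry is
at least $3$. We rely on the following two theorems.

\begin{theorem}[Bachmann--Kanno \cite{BK}]\label{thm:BK}
The algebra $\E$ is graded by weight, and elements of $\E$ that are linearly
independent over $\Q$ remain so over $\C$. Moreover, $\E$ is a polynomial ring in
$G_2$ over $\E^{\rm adm}$.
\end{theorem}

\begin{theorem}[Yu {\cite[Theorem 1.3]{Yu}}]\label{thm:Yu}
If $F\in\E^{\rm adm}$ has weight $k$ and $F(\tau)=(-1)^kF(-\tau^*)^*$, then $F$ is
a modular form of weight $k$ for ${\rm SL}_2(\Z)$.
\end{theorem}

Let $X\subset\T$ be the set of group-like series whose coefficients satisfy all
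$\Q$-linear relations among the $G_\bk$. It is the set of complex points of
$\operatorname{Spec}\E$. By Theorem~\ref{thm:BK}, $X$ is the Zariski closure of
the curve $\tau\mapsto G_\tau$, and it is stable under the scalings
$y_k\mapsto t^ky_k$. In particular $1\in X$.

\begin{proposition}\label{prop:inv}
The set $X$ is stable under $B\mapsto A\star B$ for $A\in U(\C)$, and under
$B\mapsto Be^{ty_2}$ for $t\in\C$. An element of $\E\otimes\C$ that is invariant
under all these maps lies in $\C[G_4,G_6]$.
\end{proposition}

\begin{proof}
Right multiplication by $y_2$ is dual to the operator $\delta$ that removes a last
entry $2$ from an index and kills all other indices. As $y_2$ is primitive,
$\delta$ is a derivation for the stuffle product. The stuffle algebra is generated
by the index $(2)$ and the indices that do not end in $2$. On these generators,
$\delta$ agrees with the derivation $d/dG_2$ of $\E=\E^{\rm adm}[G_2]$. Hence
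$\delta$ descends to $\E$, with kernel $\E^{\rm adm}$. This gives $Xe^{ty_2}=X$.

By \eqref{eq:flat}, the curve $\tau\mapsto G^\flat_\tau$ is also dense in $X$. So
$s\star X=X$ by Lemma~\ref{lem:s}. The stabilizer of $X$ in $U(\C)$ is closed and
stable under scaling. Its Lie algebra therefore contains the homogeneous
components of $\log s$. These generate $\fg\otimes\C$, because $\zeta(k)\ne0$ for
odd $k\ge3$. So the stabilizer is all of $U(\C)$.

The space of invariants is graded and defined over $\Q$. Let $F\in\E$ be an
invariant of weight $k$. Then $\delta F=0$, so $F\in\E^{\rm adm}$. By
Lemma~\ref{lem:s}, $F$ takes the same value at $G_\tau$ and at $G^\flat_\tau$. By
\eqref{eq:flat} and Theorem~\ref{thm:Yu}, $F$ is modular.
\end{proof}

\subsection{Translation-invariant symmetries}\label{ssc:lie}

\begin{definition}\label{def:lie}
Let $N$ be the smallest $\Q$-subspace that contains $y_2$ and is stable under all
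$a_\psi$ with $\psi\in\fg$. Let $\fr$ be the Lie algebra generated by $N$. Let
$\fr^{\rm ev}$ and $\fr^{\rm od}$ be the spans of the brackets of an even and of an
odd number of elements of $N$. Put
\[
\fc=\pi(\fg)\cap\ker\partial,\qquad \fs=\fr^{\rm ev}+\fc .
\]
\end{definition}

\begin{lemma}\label{lem:lie}
\begin{enumerate}[leftmargin=25pt,label={\rm(\roman*)}]
\item If $\psi\in\fg\otimes\C$ and $r=\pi(\psi)$ is translation-invariant, then
$\overline r=-r$ and $\psi\star B=Br$ for all $B\in\T$.
\item The space $\fr+\fc$ is a graded Lie subalgebra of $\fp\cap\ker\partial$,
stable under all $a_\psi$. The associated pro-unipotent group $K\subset\T$
satisfies $XK=X$.
\item The map $r\mapsto\overline r$ acts by $+1$ on $\fr^{\rm od}$ and by $-1$ on
$\fr^{\rm ev}$. Moreover, $\fs=\{r\in\fr+\fc\mid\overline r=-r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:polar} gives $a_\psi(y_k)=\overline ry_k+y_kr$. Since $U$
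preserves $X$, the series $(\psi\star B)B^{-1}$ is primitive for every $B\in X$.
Taking $B=e^{ty_2}$ and expanding in $t$, we see that $r$ and $a_\psi(y_2)$ are
primitive. Hence both $r+\overline r$ and
$(r+\overline r)y_2=a_\psi(y_2)-[y_2,r]$ are primitive. Applying $\Delta$ to the
latter gives $(r+\overline r)\otimes y_2+y_2\otimes(r+\overline r)=0$, so
$\overline r=-r$. Then $a_\psi(B)=Br-rB$, and $\psi\star B=Br$.

(ii) The translation-invariant series $u$ with constant term $1$ and $Xu=X$ form a
closed group. It consists of group-like series, since $1\in X$. It contains
$e^{ty_2}$, and it contains $e^{tr}$ for $r\in\fc$ by (i). It is stable under
$a_A$ for $A\in U(\C)$, by Lemma~\ref{lem:polar} and the identity
\begin{equation}\label{eq:normal}
A\star(Bu)=(A\star B)\,a_A(u).
\end{equation}
So its Lie algebra contains $\fr$ and $\fc$.

Let $r=\pi(\psi)\in\fc$ and $\psi'\in\fg$. By (i) and \eqref{eq:normal}, the
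bracket of $\psi'$ and $\psi$ acts on $\T$ as right multiplication by
$a_{\psi'}(r)$. Evaluating at $1$ gives $a_{\psi'}(r)\in\fc$. Thus $\fr$ and $\fc$
are both stable under all $a_{\psi'}$. Since $[\,\cdot\,,r]=a_\psi$, their sum is a
Lie algebra.

(iii) By Lemma~\ref{lem:polar}, the elements of $N$ are fixed by
$r\mapsto\overline r$. This anti-automorphism therefore multiplies a bracket of
$m$ such elements by $(-1)^{m-1}$. The last assertion follows from this and (i).
\end{proof}

Let $X_n$ be the spectrum of the subalgebra of $\E$ generated in weight at most
$n$. It is a geometrically irreducible affine variety over $\Q$, and we regard its
points as series modulo weight $>n$. By \eqref{eq:normal}, the maps
$B\mapsto(A\star B)e^r$ with $A\in U(\C)$ and $r\in\fr\otimes\C$ induce a unipotent
algebraic group $H_n$ acting on $X_n$. It is defined over $\Q$, and
\[
\dim H_n\le\dim\fg_{\le n}+\dim\fr_{\le n}.
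\]

We now use Rosenlicht's theorem \cite{Rosenlicht}: on a dense open subset of $X_n$
defined over $\Q$, the invariant rational functions separate the $H_n$-orbits. As
$H_n$ is unipotent, each such function is a quotient of invariant regular
functions \cite[Theorem 3.3]{PV}. By Proposition~\ref{prop:inv}, these lie in
$\C[G_4,G_6]$. In particular,
\begin{equation}\label{eq:tn}
t_n=\dim X_n\le2+\dim\fg_{\le n}+\dim\fr_{\le n}.
\end{equation}

Call $\tau$ \emph{generic} if it is regular and no nonzero element of $\E$
vanishes at $\tau$. All but countably many $\tau$ are generic.

\begin{proposition}\label{prop:orbit}
Let $\tau$ be generic, and let $\iota$ be a field automorphism of $\C$ fixing
$G_4(\tau)$ and $G_6(\tau)$. Apply $\iota$ to the coefficients of $G=G_\tau$. If
$u=G^{-1}\iota(G)$ is translation-invariant, then $u\in K$.
\end{proposition}

\begin{proof}
Fix $n$. Neither $G$ nor $\iota(G)$ lies on a proper closed subvariety of $X_n$
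defined over $\Q$, and the invariants take the same values at both points. So they
lie in one orbit. That is,
\begin{equation}\label{eq:orbit}
Gu\equiv(A\star G)\,v\pmod{\text{weight}>n}
\end{equation}
for some $A\in U(\C)$ and $v\in K$.

Suppose that the lowest homogeneous component $\psi$ of $\log A$ has weight
$m\le n$. Modulo weight $>m$ we have $A\star G\equiv G+\pi(\psi)$, and so
$uv^{-1}\equiv1+\pi(\psi)$. Hence $r=\pi(\psi)$ is translation-invariant. Write
$A=A'\circ\exp\psi$. By Lemma~\ref{lem:lie} and \eqref{eq:normal},
\[
A\star G=A'\star(Ge^r)=(A'\star G)\,a_{A'}(e^r),\qquad a_{A'}(e^r)\in K .
\]
So we may replace $(A,v)$ in \eqref{eq:orbit} by $(A',a_{A'}(e^r)v)$, and this
increases $m$. After finitely many steps, $A$ acts trivially modulo weight $>n$,
and then $u\equiv v$. Since $n$ is arbitrary and $K$ is closed, $u\in K$.
\end{proof}

\subsection{Growth of $\fr$}\label{ssc:growth}

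Let $x_0=0.7548\ldots$ be the positive root of $x^2+x^3=1$. The enveloping algebra
of $\fg$ has Hilbert series $(1-x^2)/(1-x^2-x^3)$. So $\dim\fg_n$ and $\dim N_n$
are $O(x_0^{-n})$.

\begin{proposition}\label{prop:growth}
There is a real number $\kappa>1.36>1/x_0$ such that
\[
\dim\fr^{\rm ev}_n\sim\dim\fr^{\rm od}_n\sim\frac{\kappa^n}{2n}\qquad(n\to\infty).
\]
\end{proposition}

\begin{proof}
The Lie algebra $\fr$ is a graded subalgebra of the free Lie algebra $\fp$. By the
Shirshov--Witt theorem \cite{Reutenauer} it is free, so any graded complement of
$[\fr,\fr]$ generates it freely. Choose such a complement inside $N$, and let
$h(x)$ be its Hilbert series. This series converges for $|x|<x_0$.

The depth-one part of any element of $\fr$ is a multiple of $y_2$. Hence elements
of $[\fr,\fr]$ have no terms of depth at most $2$. By \eqref{eq:sigma}, the elements
$y_2$ and $a_{\sigma_k}(y_2)$ are then linearly independent modulo $[\fr,\fr]$. So,
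coefficientwise,
\[
h(x)\ge x^2+x^5+x^7+x^9+\dots=x^2+\frac{x^5}{1-x^2}.
\]
The right-hand side exceeds $1$ at $x=0.735$. Thus $h(\rho)=1$ for a unique $\rho$
with $0<\rho<0.735$, and we put $\kappa=1/\rho$. Since $x^2$, $x^5$ and $x^7$ all
occur in $h$, we have $|h(x)|<1$ for $|x|\le\rho$, $x\ne\rho$. On a disc of radius
slightly larger than $\rho$, therefore, $1+h$ has no zero and $1-h$ has only a
simple zero at $\rho$.

Put $e_n=\dim\fr_n^{\rm ev}$ and $o_n=\dim\fr_n^{\rm od}$. On the enveloping algebra
of $\fr$, take the graded traces of the identity and of the automorphism that
negates the free generators. The Poincar\'e--Birkhoff--Witt theorem gives
\[
\prod_n(1-x^n)^{-e_n}(1\mp x^n)^{-o_n}=\frac1{1\mp h(x)} .
\]
In particular $e_n+o_n=O(\kappa^n)$. Taking logarithms, we find that
$\sum_n(e_n\pm o_n)x^n$ differs from $-\log(1\mp h(x))$ by a function holomorphic
for $|x|<\sqrt\rho$. Hence there is $\kappa'<\kappa$ such that
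$e_n+o_n=\kappa^n/n+O(\kappa'^n)$ and $e_n-o_n=O(\kappa'^n)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We prove Theorem~\ref{thm:B} first and derive Theorem~\ref{thm:A} from it.
Theorem~\ref{thm:C} is proved in the last subsection.

\subsection{Proof of Theorem \ref{thm:B}}

Let $r\in\fs$. By Lemma~\ref{lem:lie}, the maps $B\mapsto Be^{tr}$ preserve $X$.
Differentiating at $t=0$ gives a derivation of $\E$, which is \eqref{eq:Dr}. Since
$\overline r=-r$, these maps do not change $B\overline B$. So $D_r$ vanishes on
$\F^S$.

Conversely, let $F\in\F$ be killed by all $D_r$ with $r\in\fs$. Choose a generic
$\tau$. Evaluation at $\tau$ embeds $\F$ into $\C$, and we identify $\F$ with its
image. It suffices to show that every automorphism $\iota$ of $\C$ fixing $\F^S$
also fixes $F$.

Put $B=\iota(G)$. This series is group-like, and $B\overline B=G\overline G$. We
claim that the coefficients of $P_B$ lie in $\C[\wp,\wp']$. For a word $w$, write
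$\co{P_G(z)}{w}=\sum_jp_jz^j$. Each $p_j$ is a universal polynomial over $\Q$ in
the coefficients of $G$, so $\co{P_B(z)}{w}=\sum_j\iota(p_j)z^j$. Now $\iota$ fixes
$G_4=G_4^S/2$ and $G_6=G_6^S/2$, and hence all Laurent coefficients of $\wp$. So
applying $\iota$ to Laurent coefficients preserves $\C[\wp,\wp']$. This proves the
claim.

By Theorem~\ref{thm:rigid}, we have $B=Gu$ with $u$ translation-invariant and
$u\overline u=1$. By Proposition~\ref{prop:orbit}, $u\in K$. Since
$\overline{\log u}=-\log u$, Lemma~\ref{lem:lie} (iii) shows that all homogeneous
components of $\log u$ lie in $\fs\otimes\C$.

Regard $F$ as a rational function on $X_n$ for some large $n$. By assumption it is
invariant under right multiplication by $u$. It is defined at $G$ and at $B$,
because $\tau$ is generic. Therefore
\[
\iota(F)=F(B)=F(Gu)=F(G)=F,
\]
and $F\in\F^S$. The last assertion of the theorem holds because, in characteristic
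zero, the common kernel of a set of derivations of a field is algebraically closed
in that field.\qed

\subsection{Proof of Theorem \ref{thm:A}}

(i) Let $r\in\fs$. Lemma~\ref{lem:depth3} applies to $u=e^r$, so $r$ has no terms
of depth at most $2$. Thus $D_r$ kills $G_k$ and $G_{k,l}$, and
Theorem~\ref{thm:B} applies.

(ii) For odd $k\ge3$, put $r_k=[y_2,a_{\sigma_k}(y_2)]\in\fr^{\rm ev}$. It has
weight $k+4$, and $\co{r_k}{y_2y_2y_k}=k$ by \eqref{eq:sigma}. Hence
\[
D_{r_k}G_{2,2,k}=k,\qquad D_{r_k}G_{2,2,l}=0\quad(l<k).
\]
So $D_{r_k}$ vanishes on the field generated over $\F^S$ by the $G_{2,2,l}$ with
$l<k$, but not on $G_{2,2,k}$. It follows that $G_{2,2,k}$ is transcendental over
this field.\qed

\begin{remark}
Theorem~\ref{thm:B} also provides elements of $\F^S$ in every depth. The series
$B(z)B^{-1}$ is unchanged when $B$ is multiplied on the right by a
translation-invariant series. So all coefficients of $G(z)G^{-1}$, with respect to
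$z$ and the words $y_\bk$, belong to $\F^S$. Here $G(z)$ is the generating series
of the shifted sums
$\sum_{0<\lambda_1<\dots<\lambda_d}\prod_j(z+\lambda_j)^{-k_j}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:C}}

The number $t_n^S$ is the dimension of the image of $X_n$ under
$B\mapsto B\overline B$, taken modulo weight $>n$. For
$r\in\fr^{\rm od}\otimes\C$, the point $e^r\in X$ is mapped to $e^{2r}$. Hence
$t_n^S\ge\dim\fr^{\rm od}_{\le n}$. Each nonempty fiber is stable under right
multiplication by $\exp(\fr^{\rm ev}\otimes\C)$, so it has dimension at least
$\dim\fr^{\rm ev}_{\le n}$. Hence $t_n^S\le t_n-\dim\fr^{\rm ev}_{\le n}$. Together
with \eqref{eq:tn}, this gives
\[
\dim\fr^{\rm od}_{\le n}\ \le\ t_n^S\ \le\ t_n-\dim\fr^{\rm ev}_{\le n}\ \le\
\dim\fr^{\rm od}_{\le n}+\dim\fg_{\le n}+2 .
\]
By Proposition~\ref{prop:growth}, both $\dim\fr^{\rm od}_{\le n}$ and
$\dim\fr^{\rm ev}_{\le n}$ are asymptotic to $\kappa^{n+1}/(2(\kappa-1)n)$, while
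$\dim\fg_{\le n}=O(x_0^{-n})$ is exponentially smaller. Both assertions
follow.\qed

\end{document}
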